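\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\pnot}{\mathord{\sim}}
\newcommand{\mo}[1]{\llbracket#1\rrbracket}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PF}{\mathbf{F}^{?}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fa}{\mathrm{fa}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\s}[1]{\mathsf{#1}}

\begin{document}

\title[A Fully Abstract Semantics for Higher-Order Datalog with Negation]{A Finite and Fully Abstract Semantics for Higher-Order Datalog with Negation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
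The well-founded model of the ground instantiation of a higher-order logic program is not extensional, and its known extensional refinements use infinitely many truth values. We give a compositional semantics with four truth values that computes this model for every program. In the function-free case the domains are finite and every possible predicate denotation is definable. Moreover, two predicates of a function-free program without existential predicate variables have the same denotation exactly when no program can tell them apart. Query answering and interchangeability of predicates are therefore decidable. We also prove the conjecture of Rondogiannis and Symeonidou that their infinite-valued semantics agrees with the domain-theoretic one on a large fragment: it does so on all programs without existential predicate variables. We end with a negative result. Once such variables are allowed, the domain-theoretic semantics of function-free programs encodes higher-order arithmetic, and one fixed query succeeds if and only if the continuum hypothesis holds.
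\end{abstract}

\maketitle

\section{Introduction}

A semantics of higher-order logic programs is \emph{extensional} when a predicate that is passed as a parameter matters only through the relation it denotes. For programs without negation there are two classical constructions. Wadge's approach~\cite{Wad91,CHRW13} interprets predicates in domains of monotone relations, while Bezem's~\cite{Bez99} uses the least model of the ground instantiation. They agree on \emph{definitional} programs, that is, programs without existential predicate variables~\cite{CRS15}.

Negation has proved harder. The most direct meaning of a program with negation is the well-founded model of its ground instantiation, which is also how negation is treated in HiLog~\cite{Ros94}. This model is not extensional, and reading predicates as three-valued relations cannot reproduce it~\cite{RS17}. There have been two responses. The first is to refine the truth values. Using the infinite-valued logic of~\cite{RW05}, Charalambidis, \'Esik and Rondogiannis~\cite{CER14} extended Wadge's approach, and Rondogiannis and Symeonidou~\cite{RS18} extended Bezem's. The latter paper closes with the conjecture that the two extensions agree on a large fragment of the language. The second response is to leave the ground model behind and define different well-founded, stable or equilibrium semantics~\cite{CRS18,BCC24,CCKR26}. It is for these other semantics that finite domains, complexity bounds~\cite{CKNR25} and definability theorems~\cite{CCKR26} are currently available.

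A basic question remains. What exactly must one know about a predicate in order to predict its effect on the well-founded model of every program that uses it? A three-valued relation is too little, and an infinite-valued one is too much. We answer this question for definitional higher-order Datalog, and we settle the conjecture. Our contributions are the following:
\begin{itemize}
\item We define a compositional semantics with four truth values and prove that, for every program, it computes the well-founded model of the ground instantiation (Theorem~\ref{adequacy}).

\item For function-free programs the semantics is finite, and every possible predicate denotation is definable (Theorem~\ref{definability}). For those that are also definitional it is \emph{fully abstract}: two predicates have equal denotations if and only if they are interchangeable in all programs over the same individuals (Theorem~\ref{fullabs}). This is our main result.

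\item It follows that interchangeability is decidable, and so is query answering for all function-free programs, although their ground instantiations are in general infinite. At order $k\geq2$, query answering takes $(k-1)$-fold exponential time in the data, which is optimal (Theorem~\ref{complexity}).

\item We prove the conjecture of~\cite{RS18}. On all definitional programs, with or without function symbols, the two infinite-valued semantics give every ground atom the same value (Theorem~\ref{coincide}).

\item Outside this fragment they are very far apart. Under the semantics of~\cite{CER14}, truth in function-free programs is at least as hard as higher-order arithmetic and is not determined by the axioms of set theory (Theorem~\ref{hol}).
\end{itemize}

Section~\ref{overview} explains the idea informally, and Sections~\ref{background} and~\ref{syntax} fix the background and the language. The semantics is defined in Section~\ref{semantics}. Its adequacy, full abstraction and complexity are the subjects of Sections~\ref{sec:adequacy}, \ref{sec:fullabs} and~\ref{sec:complexity}. Sections~\ref{sec:coincide} and~\ref{sec:negative} deal with the infinite-valued semantics. Section~\ref{related} identifies the ideas we borrow, notably from higher-order model checking, and the questions we leave open.

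\section{An Intuitive Overview of the Four-Valued Approach}\label{overview}

The difficulty is visible in the following program, essentially the one of~\cite{RS17}. Here $\s X$ has type $o$ and $\s Q$ has type $o\to o$.
\[
\begin{array}{ll}
\s{id\ X}\leftarrow\s X &\qquad \s{nn\ X}\leftarrow\pnot(\s{ng\ X})\\
\s{ng\ X}\leftarrow\pnot\s X &\qquad \s{s\ Q}\leftarrow\s{Q\ (s\ Q)}
\end{array}
\]
Both $\s{id}$ and $\s{nn}$ act as the identity on true, false and undefined. Yet in the ground instantiation $\s{s\ id}$ depends on itself only positively and is false, whereas $\s{s\ nn}$ depends on itself through negation and is undefined. The infinite-valued semantics separates $\s{id}$ from $\s{nn}$ by counting negations. It thereby also separates two negations from four, from six, and so on, and it uses infinitely many truth values even on this program.

Our starting point is the way in which the well-founded model establishes falsity. One \emph{presumes} a set of atoms to be false and checks that the presumption blocks all their clauses. During the check, a presumed atom blocks a clause in which it occurs positively, but its negation does not yet count as true. We give this status its own truth value $\PF$, lying between false ($\F$) and undefined ($\U$), with $\pnot\PF=\U$. Now $\s{id}$ maps $\PF$ to $\PF$, while $\s{nn}$ maps it to $\U$.

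A fourth value is not yet enough, because a function can itself depend on a presumption. If $y=\PF$, the function $x\mapsto(x\vee y)\wedge\pnot\pnot x$ has the same four-valued table as the identity. Its value at $\PF$, however, rests on the presumption about $y$, and is lost if that presumption is withdrawn. An argument of higher type must therefore record separately what is established about it and what is only presumed. We will see that nothing more is needed. We will also see that everything recorded can be observed, by a single recursive clause that generalizes the clause for $\s s$.

\section{The Well-Founded and the Infinite-Valued Semantics}\label{background}

In this section programs are propositional and possibly countably infinite. Clause bodies are finite and consist of atoms, negated atoms and truth constants.

\begin{defi}[\cite{GRS91}]
Consider a pair of disjoint sets of atoms, called its true and its false atoms. A set $X$ of atoms is \emph{unfounded} for the pair if every clause with head in $X$ has a body literal that is false or is an atom of $X$. The pair is \emph{closed} if the head of every clause with a true body is true, and all atoms of every unfounded set are false. The \emph{well-founded model} $W$ is the least closed pair.
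\end{defi}

\begin{lem}\label{ranks}
Each atom $\s A$ that is not false in $W$ can be given an integer $r(\s A)\geq1$ so that $\s A$ heads a clause in which no literal is false in $W$ and every positive body atom $\s B$ has $r(\s B)<r(\s A)$.
\end{lem}
\begin{proof}
Let $Y_0=\emptyset$. Let $Y_{k+1}$ consist of the heads of the clauses that have no false literal and whose positive atoms all lie in $Y_k$. Since bodies are finite, the complement of $\bigcup_kY_k$ is unfounded, so its atoms are false. Let $r(\s A)$ be the least $k$ with $\s A\in Y_k$.
\end{proof}

The infinite-valued logic of~\cite{RW05} uses the complete chain $\mathbb V$,
\[
F_0<F_1<\cdots<F_\alpha<\cdots<0<\cdots<T_\alpha<\cdots<T_1<T_0 ,
\]
where $\alpha$ ranges over the countable ordinals. The values $F_\alpha$ and $T_\alpha$ have \emph{order} $\alpha$, and $0$ has order $\infty$. Conjunction is minimum, and $\pnot F_\alpha=T_{\alpha+1}$, $\pnot T_\alpha=F_{\alpha+1}$, $\pnot0=0$.

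Write $v\sqsubseteq_\alpha w$ if $v=w$, or if both have order at least $\alpha$ and one of the following holds: $v=F_\alpha$, $w=T_\alpha$, or both orders exceed $\alpha$. Write $=_\alpha$ for the induced equivalence, and $=_{<\alpha}$ for ``$=_\beta$ for all $\beta<\alpha$''. Negation, minimum and arbitrary least upper bounds are $\sqsubseteq_\alpha$-monotone. These relations extend pointwise to interpretations. Finally, $I\sqsubseteq J$ means that $I=J$, or that $I\sqsubseteq_\alpha J$ and $I\neq_\alpha J$ for some $\alpha$.

An interpretation is a \emph{model} if the head of each clause has at least the value of its body.

\begin{thm}[\cite{RW05}]\label{rw}
Every propositional program has a $\sqsubseteq$-least infinite-valued model. In it, the value of each atom is the least upper bound of the values of its clause bodies. The atoms with values above $0$, respectively below $0$, are the true, respectively false, atoms of $W$.
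\end{thm}

\section{The Syntax of $\mathcal H$}\label{syntax}

We use the language $\mathcal H$ of~\cite{RS18}. The \emph{argument types} $\rho$ are the type $\iota$ of individuals and the \emph{predicate types} $\pi=\rho_1\to\cdots\to\rho_n\to o$, $n\geq0$, which we abbreviate to $\bar\rho\to o$. Terms of type $\iota$ are built from individual variables and constants using function symbols. Terms of predicate type are built from predicate variables and constants by well-typed application. An \emph{atom} is a term of type $o$. A \emph{literal} is an atom, a negated atom, or an equation $\s E_1\approx\s E_2$ between terms of type $\iota$.

\begin{defi}
A \emph{clause} has the form $\s p\,\bar{\s V}\leftarrow\s L_1,\ldots,\s L_m$, where the head is an atom, $\s p$ is a predicate constant, the \emph{parameters} $\bar{\s V}$ are distinct variables, and the $\s L_i$ are literals. The other variables of the clause are \emph{existential}. A \emph{program} is a finite set of clauses over a finite signature with at least one individual constant. It is \emph{definitional} if all existential variables have type $\iota$, and \emph{function-free} if there are no function symbols.
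\end{defi}

In~\cite{RS18} the signature consists of the symbols that occur in the program. Unused symbols make no difference, since vacuous clauses can mention them. We write $D$ for the set of ground terms of type $\iota$.

\begin{defi}
A \emph{rule} for $\s p$ is obtained from a clause for $\s p$ by replacing its existential variables with ground terms. If $\s E$ occurs in a rule, $\s E[\bar{\s u}]$ is the result of replacing the parameters with the terms $\bar{\s u}$. The \emph{ground instantiation} $\s{Gr(P)}$ is obtained by doing this in all rules for all ground $\bar{\s u}$. A ground equation is true when its sides are identical, and false otherwise.
\end{defi}

The \emph{well-founded value} of a ground atom is its value in the well-founded model of $\s{Gr(P)}$. The semantics of~\cite{RS18} is the least infinite-valued model $M_{\s{Gr(P)}}$ of $\s{Gr(P)}$.

\begin{defi}
A program $\s Q\supseteq\s P$ is an \emph{extension} of $\s P$ if it has the same individual constants and function symbols, and adds no clauses for the predicate constants of $\s P$.
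\end{defi}

\section{The Four-Valued Semantics of $\mathcal H$}\label{semantics}

For each argument type we define a partially ordered set $(\A_\rho,\preceq)$ and a subset $\Se_\rho$ of \emph{settled} elements. We write $\A_{\bar\rho}$ and $\Se_{\bar\rho}$ for the products, and treat tuples componentwise.

\begin{defi}
Let $\A_\iota=\Se_\iota=D$, ordered by equality. For $\pi=\bar\rho\to o$, an element of $\A_\pi$ is a triple $x=(\tr(x),\fa(x),\pr(x))$ such that:
\begin{itemize}
\item $\tr(x)$ is an upward closed subset of $\Se_{\bar\rho}$;
\item $\fa(x)\subseteq\pr(x)$ are upward closed subsets of $\A_{\bar\rho}$;
\item $\tr(x)\cap\pr(x)=\emptyset$.
\end{itemize}
The order $\preceq$ is componentwise inclusion, and $x$ is settled if $\fa(x)=\pr(x)$. We put $x^-=(\tr(x),\fa(x),\fa(x))$ and $x^+=(\tr(x),\pr(x),\pr(x))$. On $\A_\iota$ both operations are the identity.
\end{defi}

The three sets list the arguments on which $x$ is established true, established false, and at least presumed false. Thus $x^-$ withdraws the presumptions and $x^+$ confirms them. Both operations are monotone, and $x^-\preceq x\preceq x^+$. Two elements are \emph{compatible} if they have a common upper bound, which can then be chosen settled. At predicate types this means that $\tr(x)\cup\tr(y)$ is disjoint from $\pr(x)\cup\pr(y)$.

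For $\pi=o$ the only argument tuple is the empty one. Writing subsets of a singleton as bits, we get four truth values:
\[
\F=(0,1,1),\qquad\PF=(0,0,1),\qquad\U=(0,0,0),\qquad\T=(1,0,0).
\]
Besides the information order $\preceq$, they carry the truth order $\F<\PF<\U<\T$. Conjunction and disjunction are minimum and maximum in the truth order. Negation exchanges $\T$ and $\F$ and sends the other two values to $\U$. Negation, and minima and maxima of arbitrary families, are $\preceq$-monotone and commute with $(\cdot)^-$.

\begin{defi}
The \emph{application} of $x\in\A_{\rho\to\pi}$ to $a\in\A_\rho$ is
\[
x\,a=\big(\{\bar e:(a^-,\bar e)\in\tr(x)\},\ \{\bar b:(a^-,\bar b)\in\fa(x)\},\ \{\bar b:(a,\bar b)\in\pr(x)\}\big).
\]
\end{defi}

This belongs to $\A_\pi$, because a tuple $\bar e$ in both the first and the third set would put $(a^+,\bar e)$ in $\tr(x)\cap\pr(x)$. Application is monotone in both arguments, and $(x\,a)^-=x^-a^-$. For a full tuple of arguments,
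\begin{equation}\label{app}
\begin{gathered}
x\,\bar a=\T\iff\bar a^-\in\tr(x),\qquad x\,\bar a=\F\iff\bar a^-\in\fa(x),\\
x\,\bar a\leq\PF\iff\bar a\in\pr(x).
\end{gathered}
\end{equation}
So a settled $x$ is determined by the function $\bar a\mapsto x\,\bar a$. Programs will denote settled elements, and in this sense the semantics is extensional. There is no conflict with~\cite{RS17}, because the function is also defined on unsettled arguments.

An \emph{interpretation} $J$ assigns an element of $\A_\pi$ to each predicate constant of type $\pi$. Given values $\bar a$ for the parameters, a term or literal $\s E$ of a rule has a value $\mo{\s E}_{J,\bar a}$, computed with application and negation. Terms of type $\iota$ are evaluated by substitution, and equations receive $\T$ or $\F$. For ground $\s E$ we omit $\bar a$. Clearly $\mo{\s E[\bar{\s u}]}_J=\mo{\s E}_{J,\mo{\bar{\s u}}_J}$. Put
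\[
B_{\s p}(J,\bar a)=\max\big\{\min_i\mo{\s L_i}_{J,\bar a}\ :\ \s p\,\bar{\s V}\leftarrow\s L_1,\ldots,\s L_m\text{ is a rule}\big\}.
\]
By the above, $B_{\s p}$ is $\preceq$-monotone in both arguments and $B_{\s p}(J,\bar a)^-=B_{\s p}(J^-,\bar a^-)$.

\begin{defi}
A settled interpretation $I$ is \emph{supported} if, for all $\s p$, we have $B_{\s p}(I,\bar e)=\T$ for $\bar e\in\tr(I(\s p))$ and $B_{\s p}(I,\bar a)\leq\PF$ for $\bar a\in\fa(I(\s p))$. An \emph{unfounded expansion} of $I$ is an interpretation $J$ with $J^-=I$ such that $B_{\s p}(J,\bar a)\leq\PF$ for all $\s p$ and all $\bar a\in\pr(J(\s p))$.
\end{defi}

A supported $I$ is an unfounded expansion of itself. By monotonicity, the union of all its unfounded expansions is again one.

\begin{defi}
A \emph{derivation} is a sequence $(I_\gamma)_{\gamma\leq\theta}$ of settled interpretations. In $I_0$ all sets are empty, and unions are taken at limits. To obtain $I_{\gamma+1}$, choose an unfounded expansion $J_\gamma$ of $I_\gamma$, let $\fa(I_{\gamma+1}(\s p))=\pr(J_\gamma(\s p))$, and choose an upward closed set $\tr(I_{\gamma+1}(\s p))$ between $\tr(I_\gamma(\s p))$ and $\{\bar e\in\Se_{\bar\rho}:B_{\s p}(I_\gamma,\bar e)=\T\}$.

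A step is \emph{greedy} if both choices are the greatest possible. A derivation is \emph{complete} if no further step can change $I_\theta$. The \emph{denotation} $\mathcal F_{\s P}$ of $\s P$ is the last term of the complete derivation made of greedy steps.
\end{defi}

The new true and false sets are disjoint, since a tuple in both would give $B_{\s p}(I_\gamma,\bar e)=\T$ and $B_{\s p}(J_\gamma,\bar e)\leq\PF$, although $I_\gamma\preceq J_\gamma$. We have $I_\gamma\preceq J_\gamma\preceq I_{\gamma+1}$, so by monotonicity every $I_\gamma$ is supported. Since the sequence increases, any derivation can be completed by greedy steps.

\begin{lem}\label{fixpoint}
The last term $I$ of a complete derivation has no unfounded expansion other than itself, and $I(\s p)\,\bar a=B_{\s p}(I,\bar a)$ for all $\s p$ and $\bar a$.
\end{lem}
\begin{proof}
The first claim is immediate, and so is $\tr(I(\s p))=\{\bar e\in\Se_{\bar\rho}:B_{\s p}(I,\bar e)=\T\}$. The sets $\{\bar a:B_{\s p}(I,\bar a)\leq\PF\}$ define an unfounded expansion of $I$, so they equal $\fa(I(\s p))$. Now use~\eqref{app} and $B_{\s p}(I,\bar a)^-=B_{\s p}(I,\bar a^-)$.
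\end{proof}

\begin{lem}\label{modular}
Let $\s Q$ be an extension of a definitional program $\s P$. Then $\s Q$ has a complete derivation that first computes $\mathcal F_{\s P}$, leaving the other predicates empty, and then proceeds greedily. In the second phase, all terms of the derivation and all their unfounded expansions agree with $\mathcal F_{\s P}$ on the predicates of $\s P$.
\end{lem}
\begin{proof}
The predicates of $\s P$ have the same rules in both programs, and these rules mention no other predicates. So the first phase is a derivation for $\s Q$. In the second phase, an unfounded expansion restricts to one for $\s P$, and Lemma~\ref{fixpoint} shows that nothing is added to the predicates of $\s P$.
\end{proof}

\section{Adequacy of the Proposed Semantics}\label{sec:adequacy}

The result of this section holds for all programs, including those with function symbols and existential predicate variables.

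\begin{thm}[Adequacy]\label{adequacy}
Let $I$ be the last term of a complete derivation for $\s P$, for instance $I=\mathcal F_{\s P}$. A ground atom $\s A$ is true, false or undefined in the well-founded model $W$ of $\s{Gr(P)}$ according as $\mo{\s A}_I$ is $\T$, $\F$ or $\U$.
\end{thm}

Ground atoms have settled values under $I$, so the theorem follows from Lemmas~\ref{sound} and~\ref{complete} below. We fix the derivation $(I_\gamma)_{\gamma\leq\theta}$ and its expansions $J_\gamma$.

We first need a termination property. In a \emph{labelled} ground term, each occurrence of a predicate constant carries a label from a well-ordered set. A \emph{move} leads from $\s p^\ell\,\bar{\s u}$ to $\s B[\bar{\s u}]$, where $\s B$ is an atom that occurs, negated or not, in the body of a rule for $\s p$. The predicate constants of $\s B$ receive labels below $\ell$, and the labels inside $\bar{\s u}$ are kept.

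\begin{lem}\label{termination}
There is no infinite sequence of moves, even if labels may be lowered between moves.
\end{lem}
\begin{proof}
If the lowerings are omitted, all moves remain legal, so we may ignore them. We use Tait's method~\cite{Tai67}. Call every ground term of type $\iota$ \emph{good}. Call a labelled term $\s s$ of type $\bar\rho\to o$ good if, for all good $\bar{\s u}$, no infinite sequence starts at $\s s\,\bar{\s u}$. An application of a good term to a good term is good.

We show by induction on $\ell$ that $\s p^\ell$ is good. If $\bar{\s u}$ is good, each successor of $\s p^\ell\,\bar{\s u}$ is built by application from $\bar{\s u}$, terms of type $\iota$, and constants with smaller labels. It is therefore good, and so no infinite sequence starts at $\s p^\ell\,\bar{\s u}$. Hence all labelled terms are good.
\end{proof}

\begin{lem}\label{sound}
If $\mo{\s A}_I=\T$ then $\s A$ is true in $W$. If $\mo{\s A}_I=\F$ then $\s A$ is false in $W$.
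\end{lem}
\begin{proof}
We use labels $(\gamma,m)$ with $m\in\mathbb N$, ordered lexicographically. An occurrence of $\s p$ with label $(\gamma,m)$ is evaluated as $I_\gamma(\s p)$ if $m=0$, and as $J_\gamma(\s p)$ if $m>0$. This gives a value to every labelled term. Let $r$ be as in Lemma~\ref{ranks}. Call a labelled atom $\s A$
\begin{itemize}
\item a \emph{positive witness} if it has value $\T$ and is not true in $W$;
\item a \emph{negative witness} if it has value at most $\PF$, is not false in $W$, and each of its labels $(\gamma,m)$ has $m=0$ or $m>r(\s A)$.
\end{itemize}
A counterexample to the lemma, with all labels $(\theta,0)$, is a witness. We show that every witness leads to another by a move, possibly after lowering labels. This contradicts Lemma~\ref{termination}.

\emph{Positive witnesses.} Lower every label $(\gamma,m)$ to $(\gamma,0)$. The value stays $\T$, because $J_\gamma^-=I_\gamma$ and $(\cdot)^-$ commutes with application. Write the atom as $\s p^{(\gamma,0)}\bar{\s u}$, and let $\bar e$ be the value of $\bar{\s u}$. Then $\bar e\in\tr(I_\gamma(\s p))$, so $B_{\s p}(I_\delta,\bar e)=\T$ for some $\delta<\gamma$. Hence there is a rule all of whose literals have value $\T$ when its constants are labelled $(\delta,0)$ and its parameters are replaced by $\bar{\s u}$.

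The head is not true in $W$, so one of these literals is not true in $W$. It cannot be an equation. If it is an atom, it is a positive witness. If it is $\pnot\s B$, then $\s B$ has value $\F$, is not false in $W$, and has only labels with $m=0$. So $\s B$ is a negative witness.

\emph{Negative witnesses.} Write $\s A=\s p^{(\gamma,m)}\bar{\s u}$, and let $\bar a$ be the value of $\bar{\s u}$. If $m>0$, then $\bar a\in\pr(J_\gamma(\s p))$, and we put $\delta=\gamma$. If $m=0$, then $\bar a\in\fa(I_\gamma(\s p))$, and we choose $\delta<\gamma$ with $\bar a\in\pr(J_\delta(\s p))$. In both cases $B_{\s p}(J_\delta,\bar a)\leq\PF$ and $(\delta,r(\s A))<(\gamma,m)$.

Take the ground clause for $\s A$ provided by Lemma~\ref{ranks}, and label the constants of the underlying rule with $(\delta,r(\s A))$. Some literal of the clause then has value at most $\PF$. No literal of the clause is false in $W$, so this one is not an equation. If it is an atom $\s B$, then $r(\s B)<r(\s A)$, and $\s B$ is a negative witness. If it is $\pnot\s B$, then $\s B$ has value $\T$ and is not true in $W$, so $\s B$ is a positive witness.
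\end{proof}

\begin{lem}\label{complete}
If $\s A$ is true in $W$ then $\mo{\s A}_I=\T$. If $\s A$ is false in $W$ then $\mo{\s A}_I=\F$.
\end{lem}
\begin{proof}
Write $\mo{\s s}$ for $\mo{\s s}_I$. It suffices to show that the atoms with value $\T$ and those with value $\F$ form a closed pair. By Lemma~\ref{fixpoint}, a clause with a true body has a true head. Let $X$ be unfounded for this pair. We must show that its atoms have value $\F$.

For each ground term $\s s$ we define $\hat{\s s}$ by recursion on types. At type $\iota$ let $\hat{\s s}=\s s$. At type $\bar\rho\to o$ let $\hat{\s s}=(\tr\mo{\s s},\ \fa\mo{\s s},\ \fa\mo{\s s}\cup X_{\s s})$, where
\[
X_{\s s}=\{\bar a\in\A_{\bar\rho}:\text{ for some }\bar{\s u}\text{ we have }\s s\,\bar{\s u}\in X\text{ and }\hat{\s u}_i\preceq a_i\text{ for all }i\}.
\]
Here $\preceq$ is read as componentwise inclusion. This makes sense before we know that the triples satisfy the disjointness condition, which is what we prove first.

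\emph{Step 1: each $\hat{\s s}$ is an element of the domain.} Define a relation $\s s\bowtie e$ between ground terms and settled elements. At type $\iota$ it is equality. At a predicate type it means that
\begin{itemize}
\item[(i)] $\mo{\s s}$ and $e$ are compatible, and
\item[(ii)] $e\,\bar e\neq\T$ whenever $\bar{\s u}\bowtie\bar e$ and $\s s\,\bar{\s u}\in X$.
\end{itemize}
The relation is preserved by application.

We claim that $\s p\bowtie I_\gamma(\s p)$ for all $\s p$, by induction on $\gamma$. Condition (i) holds because $I_\gamma\preceq I$. Suppose that (ii) fails for $\bar{\s u}\bowtie\bar e$. Then, for some $\delta<\gamma$, all literals of some rule for $\s p$ have value $\T$ under $I_\delta$ and $\bar e$. By the induction hypothesis, $\s B[\bar{\s u}]\bowtie\mo{\s B}_{I_\delta,\bar e}$ for each body atom $\s B$. So in the instance of the rule with head $\s p\,\bar{\s u}$, no literal has value $\F$ under $I$, by (i), and no positive atom lies in $X$, by (ii). This contradicts $\s p\,\bar{\s u}\in X$. The claim follows, and with it $\s s\bowtie\mo{\s s}$ for every ground term $\s s$.

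We now show by induction on types that $\hat{\s s}$ is an element, and that $\s s\bowtie e$ if and only if $\hat{\s s}$ and $e$ are compatible. Type $\iota$ is trivial. At a predicate type, the induction hypothesis and the upward closure of $\tr(e)$ show that (ii) is equivalent to $\tr(e)\cap X_{\s s}=\emptyset$. Taking $e=\mo{\s s}$ shows that $\hat{\s s}$ is an element. For arbitrary $e$, conditions (i) and (ii) together then say that $\tr(\hat{\s s})\cup\tr(e)$ is disjoint from $\pr(\hat{\s s})\cup\pr(e)$, as required.

\emph{Step 2: $J(\s p)=\hat{\s p}$ is an unfounded expansion of $I$.} We have $\widehat{\s s\,\s u}\preceq\hat{\s s}\,\hat{\s u}$. Indeed, $(\cdot)^-$ sends both sides to $\mo{\s s\,\s u}$, and $\bar b\in X_{\s s\,\s u}$ implies $(\hat{\s u},\bar b)\in X_{\s s}$. By induction on the term $\s E$, it follows that
\begin{equation}\label{hat}
\widehat{\s E[\bar{\s u}]}\preceq\mo{\s E}_{J,\bar a}\qquad\text{whenever }\hat{\s u}_i\preceq a_i\text{ for all }i.
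\end{equation}
Let $\bar a\in\pr(J(\s p))$. If $\bar a\in\fa(I(\s p))$, then $B_{\s p}(J,\bar a)\leq\PF$ because $I$ is supported. Otherwise $\bar a\in X_{\s p}$, on account of some $\s p\,\bar{\s u}\in X$. Every rule for $\s p$ has a literal whose instance at $\bar{\s u}$ either has value $\F$ under $I$ or is an atom of $X$. For an atom $\s A\in X$ we have $\hat{\s A}\leq\PF$. So in both cases~\eqref{hat} shows that the literal has value at most $\PF$ under $J$ and $\bar a$. Again $B_{\s p}(J,\bar a)\leq\PF$.

By Lemma~\ref{fixpoint}, $J=I$. For $\s A\in X$ we now have $\hat{\s A}\leq\PF$ and $\hat{\s A}\preceq\mo{\s A}$, by~\eqref{hat}. Since $\mo{\s A}$ is settled, it equals $\F$.
\end{proof}

\section{Full Abstraction of the Proposed Semantics}\label{sec:fullabs}

In this section programs are function-free, so $D$ and all domains are finite. We allow clause bodies to be arbitrary formulas built with $\wedge$, $\vee$ and $\pnot$. This abbreviates naming the subformulas by auxiliary predicates, and by Lemma~\ref{fixpoint} each formula then has its expected value. The constant $\s{undef}$, defined by $\s{undef}\leftarrow\pnot\s{undef}$, has value $\U$.

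An unsettled element is never the value of a ground term. We can nevertheless name it by a predicate with an extra argument of type $o$ that carries the presumption. A recursive call is then used to supply that presumption.

\begin{lem}\label{library}
For each type $\pi=\bar\rho\to o$ one can compute a definitional program $\s L_\pi$ with predicates $\s{test}_{\bar a}:\pi\to o$ for $\bar a\in\A_{\bar\rho}$, and $\s{name}_x:o\to\pi$ for $x\in\A_\pi$. In the last term $I$ of any complete derivation of any extension of $\s L_\pi$, they behave as follows.
\begin{enumerate}
\item For all $x\in\A_\pi$, the value $I(\s{test}_{\bar a})\,x$ is at most $\PF$ iff $\bar a\in\pr(x)$, and is $\F$ iff $\bar a\in\fa(x)$. If $\bar a$ is settled, the value is $\T$ iff $\bar a\in\tr(x)$.
\item $I(\s{name}_x)$ maps $\PF$ to $x$, maps $\F$ to $x^+$, and maps $\U$ and $\T$ to $x^-$.
\end{enumerate}
\end{lem}
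\begin{proof}
We use induction on $\pi$, and include in $\s L_\pi$ the programs for the predicate types among $\rho_1,\ldots,\rho_n$.

\emph{Tests.} The predicate $\s{test}=\s{test}_{\bar a}$ has the single clause
\[
\s{test}\ \s X\leftarrow\s X\ (\s{name}_{a_1}(\s{test}\ \s X))\cdots(\s{name}_{a_n}(\s{test}\ \s X)).
\]
When $\rho_i=\iota$, the $i$-th argument is instead the constant $a_i$. Put $\varphi=I(\s{test})$. If $\bar a$ is settled, the arguments in the body always have value $\bar a$, so $\varphi\,x=x\,\bar a$. This gives the last claim of (1). For the other two, it suffices by~\eqref{app} to prove that $\fa(\varphi)$ equals the upward closed set $Z=\{x:\bar a\in\pr(x)\}$.

First, $Z$ is disjoint from $\tr(\varphi)$. For if $\varphi\,x=\T$, then Lemma~\ref{fixpoint} gives $x\,\bar a^-=\T$. Hence $\bar a^+\in\tr(x)$, which excludes $\bar a\in\pr(x)$. We can therefore form an interpretation $J$ from $I$ by adding $Z$ to $\pr(\varphi)$. For $x\in Z$ we have $J(\s{test})\,x\leq\PF$. So the arguments in the body have value $\bar a$ or $\bar a^+$, and the body has value at most $\PF$. Thus $J$ is an unfounded expansion of $I$, and $Z\subseteq\fa(\varphi)$ by Lemma~\ref{fixpoint}.

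Conversely, we show by induction on $\gamma$ that $\pr(J_\gamma(\s{test}))\subseteq Z$. Let $x$ belong to this set, and put $y=J_\gamma(\s{test})\,x$, so that $y\leq\PF$. If $y=\F$, then $x^-\in\fa(I_\gamma(\s{test}))$. The induction hypothesis gives $x^-\in Z$, and so $x\in Z$. If $y=\PF$, then, as $J_\gamma\preceq I$, the arguments in the body have values $\preceq\bar a$ under $J_\gamma$. The body has value at most $\PF$, so $\bar a\in\pr(x)$. This proves (1).

\emph{Names.} Let $\rho$ be one of the $\rho_i$, and let $e\in\Se_\rho$ and $b\in\A_\rho$. For $\rho=\iota$ put $\mathrm{Yes}_e(\s Z)=(\s Z\approx e)$ and $\mathrm{No}_b(\s Z)=\pnot(\s Z\approx b)$. Otherwise, using the tests for $\rho$, put
\begin{align*}
\mathrm{Yes}_e(\s Z)&=\bigwedge_{\bar d\in\tr(e)}\s{test}_{\bar d}\,\s Z\ \wedge\bigwedge_{\bar c\in\fa(e)}\pnot\s{test}_{\bar c}\,\s Z,\\
\mathrm{No}_b(\s Z)&=\bigvee_{\bar d\in\tr(b)}\pnot\s{test}_{\bar d}\,\s Z\ \vee\bigvee_{\bar c\in\fa(b)}\pnot\pnot\s{test}_{\bar c}\,\s Z\ \vee\bigvee_{\bar c\in\pr(b)}\s{test}_{\bar c}\,\s Z.
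\end{align*}
By (1) for $\rho$, the following hold for every $z\in\A_\rho$:
\begin{itemize}
\item[(a)] $\mathrm{Yes}_e(z)=\T$ iff $e\preceq z^-$;
\item[(b)] $\mathrm{No}_b(z)\leq\PF$ iff $b\preceq z$;
\item[(c)] $\mathrm{Yes}_e(z)\leq\PF$ if $e$ and $z$ are incompatible.
\end{itemize}
For (c), note that incompatibility yields a settled tuple in $\tr(e)\cap\pr(z)$ or in $\fa(e)\cap\tr(z)$. The corresponding conjunct then has value at most $\PF$. For tuples, let $\mathrm{Yes}_{\bar e}$ be the conjunction of the $\mathrm{Yes}_{e_i}$, and let $\mathrm{No}_{\bar b}$ be the disjunction of the $\mathrm{No}_{b_i}$. Properties (a)--(c) persist. Now define $\s{name}_x\,\s Y\,\bar{\s Z}$ by the body
\[
\bigvee_{\bar e\in\tr(x)}\mathrm{Yes}_{\bar e}(\bar{\s Z})\ \vee\ \Big(\s{undef}\wedge\bigwedge_{\bar b\in\fa(x)}\mathrm{No}_{\bar b}(\bar{\s Z})\wedge\bigwedge_{\bar b\in\pr(x)}\big(\s Y\vee\mathrm{No}_{\bar b}(\bar{\s Z})\big)\Big).
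\]
Evaluate it at $(y,\bar z)$. The bracket never has value $\T$, so by (a) the body has value $\T$ iff $\bar z^-\in\tr(x)$. By (b), the bracket has value at most $\PF$ iff
\begin{equation}\label{cond}
\bar z\in\fa(x),\quad\text{or}\quad y\leq\PF\text{ and }\bar z\in\pr(x).
\end{equation}
If~\eqref{cond} holds, then $\bar z\in\pr(x)$, so $\bar z$ is incompatible with every $\bar e\in\tr(x)$. By (c), the other disjuncts are then at most $\PF$ as well. Thus $\tr(I(\s{name}_x))=\Se_o\times\tr(x)$, and $\fa(I(\s{name}_x))$ is the set of tuples $(y,\bar z)$ satisfying~\eqref{cond}. Claim (2) follows from the definition of application.
\end{proof}

\begin{thm}[Definability]\label{definability}
Every $e\in\Se_\pi$ is the denotation of a ground term of a function-free definitional program.
\end{thm}
\begin{proof}
Take the term $\s{name}_e\,\s{undef}$ of $\s L_\pi$.
\end{proof}

\begin{thm}[Full abstraction]\label{fullabs}
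Let $\s P$ be a function-free definitional program, and let $\s s,\s s'$ be ground terms of $\s P$ of type $\pi=\bar\rho\to o$. The following are equivalent:
\begin{enumerate}
\item $\mo{\s s}_{\mathcal F_{\s P}}=\mo{\s s'}_{\mathcal F_{\s P}}$.
\item The terms are \emph{interchangeable}: in every extension of $\s P$, replacing occurrences of $\s s$ by $\s s'$ in the added clauses changes no well-founded value.
\item For all $\bar a\in\A_{\bar\rho}$, the atoms $\s{test}_{\bar a}\,\s s$ and $\s{test}_{\bar a}\,\s s'$ have the same well-founded value in $\s P\cup\s L_\pi$, where $\s L_\pi$ uses fresh predicates.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. Use the derivations of Lemma~\ref{modular} for the extension before and after the replacement. In the second phase $\s s$ and $\s s'$ always have the same value, so the two derivations coincide. Apply Theorem~\ref{adequacy}.

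$(2)\Rightarrow(3)$. Consider the extension by $\s L_\pi$ and the clause $\s{goal}\leftarrow\s{test}_{\bar a}\,\s s$.

$(3)\Rightarrow(1)$. By Lemma~\ref{modular}, $\s P\cup\s L_\pi$ has a complete derivation whose last term agrees with $\mathcal F_{\s P}$ on $\s P$. If the two settled values differ, they differ on membership of some $\bar a$ in $\tr$ or in $\fa$. By Lemma~\ref{library} and Theorem~\ref{adequacy}, $\s{test}_{\bar a}$ separates the terms.
\end{proof}

\begin{exa}
The set $\A_o$ has seven upward closed subsets. For $\tr(x)$ equal to $\emptyset$, $\{\T\}$, $\{\F\}$, $\{\T,\F\}$ or $\Se_o$, the numbers of them that are disjoint from $\tr(x)$ are $7$, $3$, $2$, $1$ and $1$. Hence, up to interchangeability, there are exactly $14$ predicates of type $o\to o$. There are only $11$ information-monotone three-valued functions, while the infinite-valued semantics distinguishes infinitely many such predicates. For instance, double and quadruple negation are interchangeable.\qed
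\end{exa}

An existential predicate variable ranges over the terms of the program, so adding an unrelated predicate can change the meaning of a program. Definability shows that a finite addition removes this dependence for good.

\begin{cor}\label{saturation}
Let $\s P$ be function-free, and let $\s L$ be the union of the programs $\s L_\pi$, with fresh predicates, over the types $\pi$ of its existential predicate variables. Then the ground atoms of $\s P$ have the same well-founded values in all extensions of $\s P\cup\s L$. These are the values obtained by letting existential variables range over all settled elements.
\end{cor}
\begin{proof}
Apply Lemma~\ref{modular} to $\s L$. In the second phase, every settled element of these types is the value of a ground term. Replacing the value $b$ of an existential variable by $b^-$ can change the value of a body only from $\PF$ to $\U$, so it does not lower it. Hence, for $\s p$ in $\s P$, the maximum that defines $B_{\s p}$ can be taken over all settled values of the existential variables. The greedy steps on the predicates of $\s P$ are therefore the same in every extension. Apply Theorem~\ref{adequacy}.
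\end{proof}

\section{Decidability for Higher-Order Datalog}\label{sec:complexity}

The \emph{order} of $\iota$ is $0$, and that of $\bar\rho\to o$ is one more than the largest order of a $\rho_i$, or $1$ if there is none. A program has order $k$ if its predicate constants have order at most $k$ and its variables have order at most $k-1$. A \emph{database} is a finite set of facts about individuals, written as clauses whose bodies are equations. Let $\exp_0(m)=m$ and $\exp_{j+1}(m)=2^{\exp_j(m)}$.

\begin{thm}\label{complexity}
The denotation of a function-free program is computable. Hence well-founded values of ground atoms are computable, and interchangeability is decidable for function-free definitional programs. For a fixed program of order $k\geq1$ together with a database of size $n$, the denotation can be computed in time $\exp_{k-1}(n^{O(1)})$.
\end{thm}
\begin{proof}
By induction on the order, a fixed type of order $j$ has at most $\exp_j(n^{O(1)})$ elements, and they can be listed in time of that form. So an interpretation is a table of size $N=\exp_{k-1}(n^{O(1)})$.

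To evaluate $B_{\s p}(J,\bar a)$ we need only the sets of values that ground terms take under $J$. We compute these simultaneously for the types of the existential variables and the argument types of the predicate constants, all of which have order below $k$. They are the least sets that contain $D$ at type $\iota$ and are closed under forming $J(\s q)\,b_1\cdots b_m$. They are found in time polynomial in $N$.

To find the greatest unfounded expansion of $I$, start with $\pr(J(\s p))$ equal to the set of tuples that have no upper bound in $\tr(I(\s p))$. This is the greatest upward closed set disjoint from $\tr(I(\s p))$. Then repeatedly delete all tuples $\bar a$ with $B_{\s p}(J,\bar a)>\PF$. By monotonicity, the sets stay upward closed and no tuple of an unfounded expansion is ever deleted. There are $O(N)$ deletion rounds in each greedy step, and $O(N)$ greedy steps.

The procedure is uniform in the program. The remaining claims follow from Theorems~\ref{adequacy} and~\ref{fullabs}.
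\end{proof}

The bound is optimal. For $k\geq2$, negation-free definitional programs of order $k$ already decide every language in $(k-1)$-$\mathsf{EXPTIME}$~\cite{CNR19}, and on such programs Wadge's semantics agrees with the ground one~\cite{CRS15}.

\section{Equivalence of the Two Infinite-Valued Semantics}\label{sec:coincide}

Function symbols are again allowed. We recall the semantics of~\cite{CER14}, taken over the truth values $\mathbb V$. Let $\V_\iota=D$, with every $\sqsubseteq_\alpha$ equal to equality. For $\pi=\bar\rho\to o$, let $\V_\pi$ consist of the maps $\V_{\bar\rho}\to\mathbb V$ that are $\sqsubseteq_\alpha$-monotone for every $\alpha$. The relations $\leq$ and $\sqsubseteq_\alpha$ on $\V_\pi$ are pointwise.

In this section and the next, an interpretation $K$ takes values in these domains. The value $T_{\s P}(K)(\s p)\,\bar d$ is the least upper bound of the values of the bodies of the clauses for $\s p$, where the parameters have values $\bar d$ and each existential variable ranges over its whole domain. We call $K$ a \emph{model} if $T_{\s P}(K)\leq K$.

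\begin{thm}[\cite{CER14}]
Values of expressions, and hence $T_{\s P}$, depend $\sqsubseteq_\alpha$-monotonically on the interpretation, for every $\alpha$. There is a $\sqsubseteq$-least model $M_{\s P}$, and it is a fixed point of $T_{\s P}$.
\end{thm}

We extract an induction principle from minimality.

\begin{lem}\label{park}
If $K=_{<\alpha}M_{\s P}$ and $T_{\s P}(K)\sqsubseteq_\alpha K$, then $M_{\s P}\sqsubseteq_\alpha K$.
\end{lem}
\begin{proof}
Obtain $K'$ from $K$ by replacing every output value of order greater than $\alpha$ by $T_{\alpha+1}$. This is an interpretation. Monotonicity for $\beta\leq\alpha$ is unaffected, and for $\beta>\alpha$ it holds because the new outputs depend only on the $=_\alpha$-classes of the arguments. We have $T_{\s P}(K')=_\alpha T_{\s P}(K)\sqsubseteq_\alpha K=_\alpha K'$.

If $w$ has order at most $\alpha$ or equals $T_{\alpha+1}$, then $v\sqsubseteq_\alpha w$ implies $v\leq w$. So $K'$ is a model, and $M_{\s P}\sqsubseteq K'$. Since $M_{\s P}=_{<\alpha}K'$, we obtain $M_{\s P}\sqsubseteq_\alpha K'=_\alpha K$.
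\end{proof}

\begin{thm}\label{coincide}
If $\s P$ is definitional, then $\mo{\s A}_{M_{\s P}}=M_{\s{Gr(P)}}(\s A)$ for every ground atom $\s A$.
\end{thm}
\begin{proof}
Write $M=M_{\s P}$, $G=M_{\s{Gr(P)}}$ and $H(\s A)=\mo{\s A}_M$. Since $H$ is a model of $\s{Gr(P)}$, we have $G\sqsubseteq H$. Suppose that $G\neq H$. Then $G\sqsubseteq_\alpha H$ and $G\neq_\alpha H$ for some $\alpha$, and in particular $G=_{<\alpha}H$. We derive the contradiction $H\sqsubseteq_\alpha G$.

Define a relation $d\lhd\s s$ between elements and ground terms. At type $\iota$ it is equality. At a predicate type it means that
\[
d=_{<\alpha}\mo{\s s}_M\qquad\text{and}\qquad d\,\bar d\sqsubseteq_\alpha G(\s s\,\bar{\s u})\ \text{ whenever }\bar d\lhd\bar{\s u}.
\]
The relation is preserved by application.

For each predicate constant $\s p$, we define the join $K(\s p)$ of all elements $d\lhd\s p$. If $M(\s p)\,\bar d$ has order below $\alpha$, let $K(\s p)\,\bar d$ be that value. Otherwise let it be $T_\alpha$ if $d\,\bar d=T_\alpha$ for some $d\lhd\s p$, let it be $F_\alpha$ if $d\,\bar d=F_\alpha$ for all $d\lhd\s p$, and let it be $F_{\alpha+1}$ in the remaining case. This is a $\sqsubseteq_\alpha$-least upper bound of the values $d\,\bar d$ among the values $=_{<\alpha}M(\s p)\,\bar d$.

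The map $K(\s p)$ belongs to the domain. It is monotone for $\beta<\alpha$ because it agrees with $M(\s p)$ at those levels, and for $\beta=\alpha$ because it is a pointwise join. It is monotone for $\beta>\alpha$ because it is constant on $=_\alpha$-classes. If $\bar d\lhd\bar{\s u}$, then
\[
M(\s p)\,\bar d=_{<\alpha}H(\s p\,\bar{\s u})=_{<\alpha}G(\s p\,\bar{\s u}),
\]
and $G(\s p\,\bar{\s u})$ is a $\sqsubseteq_\alpha$-upper bound of the values being joined. Hence $K(\s p)\lhd\s p$.

It follows that $\mo{\s E}_{K,\bar d}\lhd\s E[\bar{\s u}]$ for every term $\s E$ of a rule and all $\bar d\lhd\bar{\s u}$. Since $\s P$ is definitional, $T_{\s P}(K)(\s p)\,\bar d$ is the least upper bound of the values of the bodies of the \emph{rules} for $\s p$. By Theorem~\ref{rw}, $G(\s p\,\bar{\s u})$ is the least upper bound over the corresponding ground bodies. Monotonicity of the connectives gives $T_{\s P}(K)(\s p)\,\bar d\sqsubseteq_\alpha G(\s p\,\bar{\s u})$. Also $T_{\s P}(K)=_{<\alpha}T_{\s P}(M)=M$.

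Thus $T_{\s P}(K)(\s p)\lhd\s p$, and so $T_{\s P}(K)\sqsubseteq_\alpha K$ by the definition of $K$. Lemma~\ref{park} gives $M\sqsubseteq_\alpha K$. Therefore $H(\s A)\sqsubseteq_\alpha\mo{\s A}_K\sqsubseteq_\alpha G(\s A)$ for every ground atom $\s A$.
\end{proof}

By Theorems~\ref{rw} and~\ref{adequacy}, on definitional programs the four-valued semantics therefore determines which atoms are true, false and undefined in both infinite-valued semantics.

No further type of existential variable can be admitted in Theorem~\ref{coincide}. Following an example in~\cite{RS18}, take the single clause $\s{goal}\leftarrow\s R\,\s c_1\cdots\s c_n$, where $\s R$ has any predicate type and the $\s c_i$ are constants. Then $\s{goal}$ has value $F_0$ in the ground semantics and $T_0$ in the domain-theoretic one.

\section{Undecidability of the Domain-Theoretic Semantics}\label{sec:negative}

One might hope that the discrepancy just described is due only to missing terms, and could be removed as in Corollary~\ref{saturation}. The next theorem, together with Theorem~\ref{complexity}, rules out any effective repair within function-free programs.

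By \emph{higher-order logic} we mean the logic with equality and with quantifiers over individuals and over relations of all finite types, under the full semantics.

\begin{thm}\label{hol}
From a sentence $\varphi$ of higher-order logic one can compute a function-free program $\s P$ such that $M_{\s P}(\s{goal})>0$ if and only if $\varphi$ holds over a countably infinite set.
\end{thm}
\begin{proof}
We use formulas with $\wedge$, $\vee$, $\pnot$ and $\exists$ as bodies and as arguments, naming them by auxiliary predicates. These have their expected values, because $M=M_{\s P}$ is a fixed point. Only one predicate, $\s{lim}$, will be recursive. We will use the following observation twice:
\begin{itemize}
\item[$(*)$] A map $\V_{\bar\rho}\to\mathbb V$ that is constant on $=_\mu$-classes, and whose values all have order greater than $\mu$, belongs to $\V_{\bar\rho\to o}$.
\end{itemize}
Indeed, for $\alpha\leq\mu$ all its values are $=_\alpha$, and for $\alpha>\mu$ the relation $\sqsubseteq_\alpha$ implies $=_\mu$.

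\emph{Step 1: comparing truth values.} With $\s R$ of type $o\to o$, let
\[
\s{neq\ X\ Y}\leftarrow\s{R\ X},\ \pnot(\s{R\ Y}).
\]
If $x=y$, then $\s{neq}\,x\,y\leq0$, since $\min(v,\pnot v)\leq0$ for all $v$. If $x\neq y$, let $\mu$ be the smaller of their orders, so that $x\neq_\mu y$. By $(*)$, $\s R$ may send the $=_\mu$-class of $x$ to $T_{\mu+1}$ and everything else to $F_{\mu+1}$. Hence $\s{neq}\,x\,y\geq T_{\mu+2}$.

\emph{Step 2: constants of infinite order.} Take $\s{nn}$ from Section~\ref{overview}, a constant $\s{bot}:o$ without clauses, and
\[
\s{lim\ X}\leftarrow\s X,\qquad\s{lim\ X}\leftarrow\s{lim\ (nn\ X)}.
\]
Let $\ell(x)=\bigvee_n\pnot^{2n}x$. Since $M$ is a model, $\ell\leq M(\s{lim})$. Let $M'$ interpret $\s{lim}$ as $\ell$ and all other predicates by their non-recursive definitions. It is a fixed point, so $M\sqsubseteq M'$.

If $M\sqsubseteq_\alpha M'$, then $M(\s{lim})\sqsubseteq_\alpha\ell\leq M(\s{lim})$, which forces $M(\s{lim})=_\alpha\ell$. Following the non-recursive definitions, we get $M=_\alpha M'$. So $M=M'$, and $\s{lim\ bot}$ has value $F_\omega$. Applying negations, we can define the constants $c_j=T_{\mu_j}$, where $\mu_j=\omega+1+2j$.

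\emph{Step 3: classical connectives.} Say that a formula \emph{represents} a property of semantic elements at level $j$ if its value is at least $c_j$ when the property holds, and at most $0$ otherwise. It then does so at all higher levels too. The representable properties are closed under conjunction and under existential quantification over any $\V_\rho$.

For any formula $\s E$, Step 1 shows that $\s{neq}\ c_j\ (\s E\wedge c_j)$ represents the property ``$\s E<c_j$'' at level $j+1$. Hence the representable properties are closed under complement, and they include ``$\s E\geq c_j$'' for all $\s E$ and $j$.

\emph{Step 4: the type hierarchy.} Let $N=\{v\in\mathbb V:v\geq c_0\}$, a countably infinite set. Translate the type of individuals as $o$, and the type of relations on $\tau_1,\ldots,\tau_m$, where $m\geq1$, as $\tau_1'\to\cdots\to\tau_m'\to o$, with $\tau_i'$ the translation of $\tau_i$. Give the former height $0$, and give the latter a height $h$ one more than the largest height of a $\tau_i$.

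We decode elements of $\V_{\tau'}$ into objects of type $\tau$ over $N$. At height $0$ let $\mathrm{dec}(x)=\max(x,c_0)$. At height $h>0$ let
\[
\mathrm{dec}(x)=\{(\mathrm{dec}(y_1),\ldots,\mathrm{dec}(y_m)):x\,\bar y\geq c_h\}.
\]
At every height $h$, $\mathrm{dec}(x)$ depends only on the $=_{\mu_h}$-class of $x$. Decoding is surjective, by induction on types. Indeed, given a relation $S$ of height $h$, let $x\,\bar y$ be $c_h$ if $\mathrm{dec}(\bar y)\in S$, and $0$ otherwise. This map is in the domain by $(*)$ with $\mu=\mu_{h-1}$, and it decodes to $S$.

Equality and membership between decoded objects are representable, again by induction on types. At height $0$, inequality is represented by $\s{neq}\,(\s X\vee c_0)\,(\s Y\vee c_0)$. At height $h>0$, $\mathrm{dec}(\bar y)\in\mathrm{dec}(x)$ holds iff there is a $\bar z$ with $\mathrm{dec}(\bar z)=\mathrm{dec}(\bar y)$ and $x\,\bar z\geq c_h$. Equality is then expressed by saying that the two relations have the same members.

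By Step 3 and surjectivity, every formula of higher-order logic is representable. Let $\s{goal}$ be defined by a formula that represents $\varphi$.
\end{proof}

Arithmetic of all finite orders can be expressed in higher-order logic over a countably infinite set, and the continuum hypothesis is a sentence of third-order arithmetic. We obtain:

\begin{cor}
Under the semantics of~\cite{CER14}, truth of ground atoms in function-free programs is undecidable, and lies outside the analytical hierarchy. There is a function-free program in which $\s{goal}$ is true if and only if the continuum hypothesis holds.
\end{cor}

\section{Connections to Related Research}\label{related}

Our model owes much to higher-order model checking. The well-founded semantics can be described by an infinite game~\cite{GRW08}, and for definitional function-free programs one could use that game to derive decidability of query answering from Ong's theorem~\cite{Ong06}. The idea of giving an argument several versions, according to what happens on the way to its use, comes from the type system of Kobayashi and Ong~\cite{KO09} and the finite models of Salvati and Walukiewicz~\cite{SW15} and of Grellois and Melli\`es~\cite{GM15}. The two halves of our adequacy proof follow the general pattern of soundness and completeness in~\cite{KO09}. Our derivations are a higher-order form of the well-founded inductions of~\cite{DV07}. We know of no definability or full abstraction theorem for those finite models. Here these properties depend on keeping only consistent elements, which is what makes Step 1 of Lemma~\ref{complete} necessary.

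Defining elements by means of threshold tests goes back to Plotkin~\cite{Plo77}. Naming an otherwise undefinable element by a predicate with an extra Boolean argument also appears in~\cite{CCKR26}, where it is used to characterize strong equivalence under the equilibrium semantics. The additional ingredient needed for the well-founded semantics is the recursive test of Lemma~\ref{library}. Finite base types do not by themselves make interchangeability decidable, as Loader's theorem on finitary PCF shows~\cite{Loa01}. The dependence on unrelated symbols that Corollary~\ref{saturation} removes was studied for HiLog by Ross~\cite{Ros94}.

Two limits of our results should be noted. First, adequacy and the equivalence of the infinite-valued semantics hold in the presence of function symbols, but our proof of full abstraction needs a finite set of individuals. Second, our algorithm determines whether an atom is true, false or undefined, and not the ordinal order of its infinite truth value. Finding a fully abstract semantics for programs with function symbols is the natural next problem.

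\end{document}
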